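\documentclass[11pt,onecolumn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}

\title{Capped Base Packings: A Short Proof for Dynamic Matroid Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Greedy base packings can be used to track the density of a matroid under insertions and deletions of elements. Arkhipov and Kolmogorov proved that a $(1+\eps)$-approximation can be maintained deterministically with $O((\rho_{\max}^2\eps^{-2}+\rho_{\max}\eps^{-4})\log^3m_{\max})$ worst-case rank queries per update, when the density is at most $\rho_{\max}$ and there are at most $m_{\max}$ elements. We give a short self-contained proof, which also removes the term quadratic in $\rho_{\max}$. The algorithm makes $D=O(\eps^{-2}\log m_{\max})$ parallel copies of each element, removes greedy bases until no copy is left, and returns the number of bases divided by $D$.

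Sampling the copies improves their randomized bound against an oblivious adversary from $O(\eps^{-6}\log^6m_{\max})$ to $O(\eps^{-4}\log^3m_{\max})$ rank queries per update.
\end{abstract}

\section{Introduction}
A \emph{base packing} is a list of bases of a matroid, possibly overlapping. The \emph{load} of an element counts the bases in the list that contain it. The packing is \emph{greedy} if each base has minimum weight, where the weights are the loads created by the bases before it. Greedy packings of spanning trees underlie dynamic algorithms for minimum cut~\cite{Thorup} and for fractional arboricity~\cite{dVC}.

Let $M$ be a matroid with ground set $E$ and rank function $r$. A set $A$ \emph{spans} an element $e$ if $r(A\cup\{e\})=r(A)$; in that case every superset of $A$ spans $e$ too. All our matroids are \emph{loopless}, meaning that $r(\{e\})=1$ for each $e\in E$. The \emph{density} of $M$ is
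\begin{equation}
\rho(M):=\max_{\varnothing\ne H\subseteq E}\frac{|H|}{r(H)}.
\end{equation}
It lies between $1$ and $|E|$ when $E\neq\varnothing$, and we set it to $0$ otherwise. The fractional arboricity of a graph is the density of its graphic matroid.

We work in the dynamic model of de Vos and Grilnberger~\cite{dVG}. The ground set starts empty, and each update adds or removes one element while preserving the ranks of all sets that avoid it. An algorithm may ask for the rank of any subset of the current ground set, and its cost is the number of such \emph{rank queries}. It is given a bound $m_{\max}\geq2$ on $|E|$, and in the deterministic case also a bound $\rho_{\max}$ on the density. Randomized algorithms face an \emph{oblivious} adversary, who chooses all updates in advance. Table~\ref{tab:bounds} compares the earlier bounds with ours.

\begin{table}[htbp]
\centering
\caption{Worst-case rank queries per update for estimating $\rho(M)$ with relative error $\eps$.}
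\label{tab:bounds}
\begin{tabular}{@{}lcc@{}}
\toprule
 & Deterministic & Randomized\\
\midrule
de Vos and Grilnberger~\cite{dVG} & $O(\rho_{\max}^2\eps^{-4}\log^3m_{\max})$ & $O(\eps^{-8}\log^6m_{\max})$\\
Arkhipov and Kolmogorov~\cite{AK} & $O((\rho_{\max}^2\eps^{-2}+\rho_{\max}\eps^{-4})\log^3m_{\max})$ & $O(\eps^{-6}\log^6m_{\max})$\\
This paper & $O(\rho_{\max}\eps^{-4}\log^3m_{\max})$ & $O(\eps^{-4}\log^3m_{\max})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our contribution}

\paragraph*{A short proof for dynamic density.}
We reprove the main theorem of Arkhipov and Kolmogorov~\cite[Theorem 2.2]{AK}, with a smaller bound; see Theorem~\ref{th:main}. The algorithms of~\cite{dVG,AK} fix the number of bases and measure the smallest load. We fix a load $D$ and measure the number of bases needed to bring every element to that load, retiring each element when it gets there. We call this a \emph{capped base packing}. It is the same as repeatedly removing a greedy base from a suitably ordered set containing $D$ parallel copies of each element.

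The proof has two steps. One potential function shows that the number of bases is close to $\rho(M)D$ (Theorem~\ref{th:estimate}). Monotonicity of the span shows that $D$ extra copies at the start lead to at most $D$ extra copies at every later step, so an update changes little (Lemma~\ref{lem:monotone}). The only background needed is the greedy algorithm for matroids.

\paragraph*{Sampling the copies.}
The same data structure can be run on a random subset of the copies. This strengthens the randomized result~\cite[Theorem 2.5]{AK}; see Theorem~\ref{th:sampling}. The deterministic proof does not depend on this part.

\subsection{Background and related work}

\paragraph*{Dynamic packings and filtering.}
De Vos and Christiansen~\cite{dVC} bounded the cost of updating a tree packing in terms of the load of the updated edge, and de Vos and Grilnberger~\cite{dVG} extended this approach to matroids. The idea of speeding up density estimation by excluding heavily loaded elements is due to Arkhipov and Kolmogorov~\cite{AK}, whose work is the closest to ours. After a warm-up period, their \emph{filter} excludes at step $j$ the elements of load above $2j/\rho^-$, where $\rho^-$ is a guess for the density.

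Their proof first shows, using ideal loads and a potential function, that a densest set is never filtered. A second potential argument bounds the loads from below; the filtered elements add an error term to its recurrence. A case analysis of base exchanges shows that one packing step is nonexpansive in the $1$-norm. Finally, one packing is kept for each guess $\rho^-$, and an unfiltered packing selects the guess.

A fixed cap requires no guess and no warm-up, so one packing suffices. A densest set needs no protection, and hence ideal loads are not used. Retired elements leave the potential, so there is no error term. Lemma~\ref{lem:monotone} takes the place of the nonexpansion argument. We neither use nor reprove the convergence theorem for filtering, and we do not treat the separate results of~\cite{AK} on tree packings.

\paragraph*{Fractional covering.}
Exponential potentials are standard for covering linear programs~\cite{PST}, and so is deleting a constraint once it has been covered often enough; see Young~\cite{Young}. Theorem~\ref{th:estimate} is this standard analysis applied to bases. Our contribution is the observation that the resulting process, viewed as acting on parallel copies, is easy to maintain and to sample.

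\paragraph*{Successive forests and sampling.}
Removing spanning forests one after another gives the sparse connectivity certificates of Nagamochi and Ibaraki~\cite{NI}. It is well known that an edge update passes at most one update from each such forest to the next; see~\cite{EGIN,TK} for dynamic uses of these certificates. Lemma~\ref{lem:monotone} expresses this fact for matroids. Running one instance for each of a geometric sequence of sampling rates follows~\cite{dVC,dVG,AK}. In analyzing a sample we use that the rejection of a copy is decided before its own coin is tossed. This idea comes from the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT}; see also Karger~\cite{Karger} for matroids.

\section{Matroid density}
Let $Y$ be a linearly ordered set of elements of a matroid. The greedy algorithm rejects $y\in Y$ exactly when the elements of $Y$ before $y$ span it. Write $R(Y)$ for the set of rejected elements and $B(Y):=Y\setminus R(Y)$ for the \emph{greedy base}. The accepted elements are those at which the rank of the prefix grows, so
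\begin{equation}\label{eq:prefix}
|B(Y)\cap P|=r(P)\qquad\text{for every prefix $P$ of $Y$.}
\end{equation}
If $Y$ is sorted by increasing weight, then $B(Y)$ is a minimum-weight base of $Y$. Throughout, elements of equal weight are sorted by the time at which they entered $M$.

\subsection{Capped base packings and density estimation}

A \emph{copy} of $e\in E$ is a pair $(e,t)$, where the integer $t\geq0$ is its \emph{level}. Copies of the same element are parallel: the rank of a set of copies is the rank of the set of underlying elements. We sort copies using levels as weights. Starting from a finite set $X_0$ of copies, define
\begin{equation}\label{eq:process}
B_{j+1}:=B(X_j)\quad\text{and}\quad X_{j+1}:=R(X_j)\qquad\text{for }j=0,1,2,\ldots
\end{equation}
The \emph{length} $K$ of this packing is the least $j$ with $X_j=\varnothing$. It is finite because $M$ is loopless.

The \emph{front} $F_j\subseteq X_j$ consists of the lowest copy of each element that still has a copy in $X_j$. Every other copy in $X_j$ is parallel to an earlier one, so it is rejected and adds nothing to the span. Hence $B_{j+1}=B(F_j)$. In other words, $B_{j+1}$ is a minimum-weight base of a restriction of $M$, where the weight of an element is the level of its copy in $F_j$.

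The \emph{base packing with cap $D$} is the case $X_0=E\times\{0,\ldots,D-1\}$. Here the weight of an element equals its load, and the element leaves the front when its load reaches $D$.

\begin{theorem}\label{th:estimate}
Let $M$ be a nonempty loopless matroid of density $\rho$, let $\eps\in(0,1]$, and let $D\geq9\eps^{-2}\ln|E|$ be a positive integer. The length of the base packing with cap $D$ satisfies
\begin{equation}
\rho\leq K/D\leq(1+\eps)\rho.
\end{equation}
\end{theorem}
\begin{proof}
Let $H$ attain the density. Each base removes at most $r(H)$ of the $D|H|$ copies of elements of $H$, so $K\geq\rho D$.

For the upper bound, put $\delta=\eps/3$ and define the potential of a set $S$ of copies by
\begin{equation}\label{eq:potential}
\Psi(S):=\sum_{(e,t)\in S}(1+\delta)^{-t}.
\end{equation}
For $s>0$, the set $P_s=\{(e,t)\in F_j:(1+\delta)^{-t}>s\}$ is a prefix of $F_j$. Its members are copies of distinct elements, so $r(P_s)\geq|P_s|/\rho$. By~\eqref{eq:prefix},
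\begin{equation}
\Psi(B_{j+1})=\int_0^\infty|B_{j+1}\cap P_s|\,ds\geq\frac1\rho\int_0^\infty|P_s|\,ds=\frac{\Psi(F_j)}{\rho}.
\end{equation}
In passing from $F_j$ to $F_{j+1}$, each copy in $B_{j+1}$ is replaced by the copy one level higher, or by nothing. Therefore
\begin{equation}
\Psi(F_{j+1})\leq\Psi(F_j)-\frac{\delta}{1+\delta}\Psi(B_{j+1})\leq\left(1-\frac{\delta}{(1+\delta)\rho}\right)\Psi(F_j).
\end{equation}
We have $\Psi(F_0)=|E|\leq\exp(\delta^2D)$, and $F_{K-1}$ contains a copy of level at most $D-1$. Thus
\begin{equation}
\exp(-\delta(D-1))\leq(1+\delta)^{-(D-1)}\leq\Psi(F_{K-1})\leq\exp\left(\delta^2D-\frac{\delta(K-1)}{(1+\delta)\rho}\right).
\end{equation}
Comparing exponents gives $K-1\leq(1+\delta)\rho\,((1+\delta)D-1)$. Since $\rho\geq1$, it follows that $K\leq(1+\delta)^2\rho D\leq(1+\eps)\rho D$.
\end{proof}

\subsection{Dynamic matroid density}

A \emph{base structure} stores a weighted subset of $E$ and its minimum-weight base. A \emph{call} inserts, deletes, or reweights one element and reports the changes in the base. As in~\cite{AK}, we count both calls and rank queries.

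\begin{theorem}\label{th:main}
Fix $\eps\in(0,1]$, $\rho_{\max}\geq1$, and $m_{\max}\geq2$. For a fully dynamic loopless matroid $M$ with at most $m_{\max}$ elements, one can deterministically maintain a number $\hat\rho$ such that
\begin{equation}
\rho(M)\leq\hat\rho\leq(1+\eps)\rho(M)
\end{equation}
at all times when $\rho(M)\leq\rho_{\max}$. Every update, whatever the current density, takes $O(\rho_{\max}\eps^{-4}\log^2m_{\max})$ calls to base structures, and these take $O(\rho_{\max}\eps^{-4}\log^3m_{\max})$ rank queries in total.
\end{theorem}

\paragraph*{Maintaining one base.}
Both a single base and a whole packing are maintained using the following lemma.

\begin{lemma}\label{lem:monotone}
Let $Z$ be a finite ordered set of elements of a matroid, and let $Y\subseteq Z$ have the induced order. Then $R(Y)\subseteq R(Z)$ and $|R(Z)\setminus R(Y)|\leq|Z\setminus Y|$.
\end{lemma}
\begin{proof}
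An element spanned by its predecessors in $Y$ is spanned by its predecessors in $Z$, which gives the inclusion. By~\eqref{eq:prefix}, $|R(Z)|-|R(Y)|=(|Z|-r(Z))-(|Y|-r(Y))\leq|Z|-|Y|$.
\end{proof}

A call can be implemented with $O(\log m_{\max})$ rank queries~\cite[Proposition 1]{dVG}; we include the argument for completeness. Suppose that an insertion or deletion turns the stored set $Y$ into $Y'$. By Lemma~\ref{lem:monotone}, $R(Y)$ and $R(Y')$ differ in at most one element. For a prefix $P$ of $Y\cup Y'$, one query gives $|R(Y')\cap P|=|Y'\cap P|-r(Y'\cap P)$. This differs from the known number $|R(Y)\cap P|$ exactly when that element exists and lies in $P$. Binary search therefore determines $R(Y')$, querying only subsets of $Y'$. To reweight an element, remove it and put it back. In all cases, $O(1)$ elements enter or leave the base.

\paragraph*{Maintaining the packing.}
With sampling in mind, we let each element arrive with an arbitrary finite sorted list of copies. These copies belong to $X_0$ until the element is deleted.

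\begin{theorem}\label{th:maintain}
For any integer $k\geq1$, the bases $B_1,\ldots,B_k$ of~\eqref{eq:process} and the number $\min\{K,k\}$ can be maintained so that inserting or deleting an element with $d$ copies takes at most $kd$ calls.
\end{theorem}
\begin{proof}
Store each of the fronts $F_0,\ldots,F_{k-1}$ in its own base structure. The number of nonempty ones is $\min\{K,k\}$.

Let $e_\circ$ be the updated element, and let $X_j$ and $\widetilde X_j$ be the sets in~\eqref{eq:process} without and with $e_\circ$. Both sequences can be viewed in the matroid that contains $e_\circ$. Lemma~\ref{lem:monotone} and induction on $j$ give
\begin{equation}
X_j\subseteq\widetilde X_j\quad\text{and}\quad|\widetilde X_j\setminus X_j|\leq d\qquad\text{for all }j.
\end{equation}
So in each front at most $d$ elements appear, disappear, or change weight. We repair the fronts in the order $j=0,\ldots,k-1$, using one call for each such element. If $e_\circ$ is being deleted, it is handled first in each front, so no query involves it.

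It remains to identify these elements. In $F_0$ only $e_\circ$ is affected. An element's copy in $F_{j+1}$ is its copy in $F_j$, unless that copy is in $B_{j+1}$, in which case it is the next one on its list, if any. So it suffices to inspect the $O(d)$ elements whose copy in $F_j$ or membership in $B_{j+1}$ has just changed. This takes $O(d)$ dictionary operations per front and no rank queries.
\end{proof}

\paragraph*{Choosing $D$ and $k$.}
To prove Theorem~\ref{th:main}, set
\begin{equation}
D=\lceil9\eps^{-2}\ln m_{\max}\rceil\qquad\text{and}\qquad k=\lceil2\rho_{\max}D\rceil.
\end{equation}
Maintain the first $k$ bases of the packing with cap $D$, and return $\hat\rho=\min\{K,k\}/D$. If $E=\varnothing$, this is $0$. If $E\neq\varnothing$ and $\rho(M)\leq\rho_{\max}$, then Theorem~\ref{th:estimate} shows that $K\leq k$ and that $\hat\rho=K/D$ has the required accuracy. By Theorem~\ref{th:maintain}, every update takes at most $kD=O(\rho_{\max}\eps^{-4}\log^2m_{\max})$ calls, each using $O(\log m_{\max})$ rank queries. The proof of Theorem~\ref{th:main} is complete.\qed

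\subsection{Removing the density dependence by sampling copies}

\begin{theorem}\label{th:sampling}
Fix $\eps\in(0,1/2]$ and $m_{\max}\geq2$. For a fully dynamic loopless matroid $M$ with at most $m_{\max}$ elements, a randomized algorithm can maintain a number $\hat\rho$ using $O(\eps^{-4}\log^3m_{\max})$ worst-case rank queries per update, with the following guarantee. For every sequence of polynomially many updates chosen by an oblivious adversary, with high probability $|\hat\rho-\rho(M)|\leq\eps\rho(M)$ holds after each update.
\end{theorem}

The proof uses a sampled version of Theorem~\ref{th:estimate}, which we prove in Appendix~\ref{sec:sampled}.

\begin{lemma}\label{lem:sampled}
Let $M$ be a nonempty loopless matroid of density $\rho$, let $\eps\in(0,1/2]$ and $p\in[1/\rho,1]$, and let $D$ be a positive integer. Form $X_0$ by keeping each copy in $E\times\{0,\ldots,D-1\}$ independently with probability $p$. Then
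\begin{equation}
\Pr\bigl[\,|K-p\rho D|>\eps p\rho D\,\bigr]\leq2|E|\exp(-\eps^2D/16).
\end{equation}
\end{lemma}

We also use the Chernoff bounds: if $N$ is a sum of independent $0/1$ variables and $\mu\geq\Ex N$, then
\begin{equation}\label{eq:chernoff}
\Pr[N\geq2\mu]\leq\exp(-\mu/3)\qquad\text{and}\qquad\Pr[N\leq(1-\eps)\Ex N]\leq\exp(-\eps^2\,\Ex N/2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sampling}]
Let $D=\lceil C\eps^{-2}\ln m_{\max}\rceil$ for a large constant $C$. For $i=0,\ldots,\lfloor\log_2m_{\max}\rfloor$, consider the packing of Lemma~\ref{lem:sampled} with $p=2^{-i}$, and let $K_i$ be its length. The coins for the copies of an element are tossed when it is inserted. Maintain each packing by Theorem~\ref{th:maintain} with $k=3D$. Return $\hat\rho=2^iK_i/D$ for the least $i$ with $K_i<3D$, or $0$ if there is none.

The answer is exact when $E=\varnothing$. Otherwise write $\rho=\rho(M)$ and $i^*=\lfloor\log_2\rho\rfloor$. The adversary is oblivious, so Lemma~\ref{lem:sampled} applies to every $i\leq i^*$. Except with probability $m_{\max}^{-\Omega(C)}$, all these indices satisfy $|2^iK_i/D-\rho|\leq\eps\rho$. In that case $K_{i^*}<2(1+\eps)D\leq3D$, so the chosen index is at most $i^*$ and the answer is accurate.

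The total number of copies that a new element receives in all packings has mean less than $2D$. By~\eqref{eq:chernoff}, it exceeds $4D$ with probability at most $\exp(-2D/3)=m_{\max}^{-\Omega(C)}$. If this happens, we give the element no copies and count the run as a failure. Every update then takes at most $3D\cdot4D$ calls, and hence $O(\eps^{-4}\log^3m_{\max})$ rank queries. A union bound over the updates and both kinds of failure finishes the proof.
\end{proof}

\paragraph*{AI disclosure.}
The proofs and the text of this paper were produced by an AI system.

\appendix

\section{Concentration of the length of a sampled packing}\label{sec:sampled}
This appendix contains the proof of Lemma~\ref{lem:sampled}, which is needed only for Theorem~\ref{th:sampling}.

\paragraph*{The lower tail.}
Let $H$ attain the density, and let $N$ count the sampled copies of its elements. Then $K\geq N/r(H)$ and $\Ex N=p\rho D\,r(H)\geq D$. By~\eqref{eq:chernoff},
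\begin{equation}\label{eq:lower-tail}
\Pr[K<(1-\eps)p\rho D]\leq\exp(-\eps^2D/2).
\end{equation}

\paragraph*{The upper tail.}
Use the potential~\eqref{eq:potential} with $\delta=\eps/4$, and put $g=\sum_{t\geq0}(1+\delta)^{-t}=(1+\delta)/\delta$. For the analysis, extend $X_0$ by sampling copies at all levels $t\geq D$ as well. Each copy has finitely many predecessors, and its rejection depends only on them. So~\eqref{eq:process} is still well defined and is unchanged below level $D$. We keep the notation $K$ for the length of the original packing. Thus $K>j$ exactly when $X_j$ contains a copy of level at most $D-1$.

Let $A_0$ be the set of all copies. Let $A_{j+1}$ be the set of all copies $x$, sampled or not, that are spanned by the copies in $X_j$ preceding $x$. The sets $A_j$ decrease with $j$, and $X_{j+1}=X_j\cap A_{j+1}$, so $X_j=X_0\cap A_j$. The event $x\in A_j$ depends only on the coins of the copies before $x$, and is therefore independent of the event $x\in X_0$. Writing $a_j=\Ex\Psi(A_j)$, we obtain
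\begin{equation}\label{eq:independence}
\Ex\Psi(X_j)=pa_j\qquad\text{and}\qquad\Ex\Psi(B_{j+1})=p(a_j-a_{j+1}).
\end{equation}

The copies of level $t$ in $A_{j+1}$ belong to distinct elements, and they are spanned by the copies of level at most $t$ in $X_j$. By~\eqref{eq:prefix} and the definition of density,
\begin{equation}
|\{e:(e,t)\in A_{j+1}\}|\leq\rho\,|\{(e,s)\in B_{j+1}:s\leq t\}|.
\end{equation}
Multiplying by $(1+\delta)^{-t}$ and summing over $t$ gives $\Psi(A_{j+1})\leq\rho g\,\Psi(B_{j+1})$. With~\eqref{eq:independence}, this yields $a_{j+1}\leq p\rho g(a_j-a_{j+1})$. Since $p\rho\geq1$, we get
\begin{equation}
a_{j+1}\leq\left(1-\frac{1}{1+p\rho g}\right)a_j\leq(1-\gamma)a_j,
\qquad\text{where}\quad\gamma:=\frac{1}{p\rho(1+g)}=\frac{\delta}{(1+2\delta)p\rho}\leq\delta.
\end{equation}
As $a_0=g|E|$, it follows that $a_j\leq g|E|\exp(-\gamma j)$.

Suppose that $K>j$, so that some $(e,t)$ with $t\leq D-1$ lies in $X_j\subseteq A_j$. Then all higher copies of $e$ lie in $A_j$ too, and $\Psi(A_j)\geq g(1+\delta)^{-t}\geq g\exp(-\delta(D-1))$. Markov's inequality gives
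\begin{equation}
\Pr[K>j]\leq|E|\exp(\delta(D-1)-\gamma j).
\end{equation}
Take $j=\lfloor(1+\eps)p\rho D\rfloor$. From $1+\eps=1+4\delta\geq(1+\delta)(1+2\delta)$ and $\gamma\leq\delta$ we get $\gamma j\geq\delta(1+\delta)D-\delta$. Hence
\begin{equation}
\Pr[K>(1+\eps)p\rho D]\leq|E|\exp(-\delta^2D)=|E|\exp(-\eps^2D/16).
\end{equation}
Adding~\eqref{eq:lower-tail} proves Lemma~\ref{lem:sampled}.\qed

\end{document}
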